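\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the weights and slopes of inverted Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11L05, 11S40, 11S80}
\keywords{Inverted Kloosterman sums, L-function, Gauss sums, Newton polygon}

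\begin{abstract}
Lin and Wan proved a square root estimate for the inverted $n$-variable Kloosterman sum when $p\nmid n+1$. They also found the weights of its L-function and, for $p\equiv1\bmod(n+1)$, the slopes. Their proofs rest on the theory of toric exponential sums in $n+2$ variables. We give short proofs of these results in one variable. The estimate and the weights follow from writing the sum as a correlation of two classical Kloosterman sums. The slopes are read off from an explicit operator, built from the Gross--Koblitz formula, whose matrix is triangular over the residue field once its rows are rescaled.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a finite field $\F_q$ of characteristic $p$, a nontrivial additive character $\psi$ of $\F_q$, and an element $b\in\F_q^*$. Let $n\ge1$, and write $N=n+1$ throughout. To a tuple $\chi=(\chi_1,\dots,\chi_N)$ of characters of $\F_q^*$ one attaches the classical Kloosterman sum
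\[
\Kl_N(\chi,b)=\sum_{x_1\cdots x_N=b}\chi_1(x_1)\cdots\chi_N(x_N)\,\psi(x_1+\cdots+x_N).
\]
We omit $\chi$ when every $\chi_i$ is trivial. In that case the weights are known from Deligne \cite{Del77} and the slopes from Sperber \cite{Spe80}. Katz \cite{Kat95} asked about the \emph{inverted Kloosterman sum}
\[
S_n(\chi,b)=\sum_{\substack{x_1\cdots x_N=b\\ x_1+\cdots+x_N\neq0}}\chi_1(x_1)\cdots\chi_N(x_N)\,\psi\Big(\frac1{x_1+\cdots+x_N}\Big),
\]
which he estimated for $n=1$. Lin and Wan \cite{LW24} treated general $n$, and our purpose is to give simpler proofs of their two main theorems. The first is the square root estimate.

\begin{Th}[Lin--Wan]\label{thmA}
Assume that $p\nmid n+1$. When the $\chi_i$ are all equal,
\[
\Big|S_n(\chi,b)+\frac{(q-1)^n-(-1)^n}{q}\chi_1(b)\Big|\le(2n+1)q^{n/2}.
\]
In every other case, $|S_n(\chi,b)|\le2(n+1)q^{n/2}$.
\end{Th}

The second describes the L-function. Let $S_{k,n}(b)$ be the inverted sum over $\F_{q^k}$, formed with trivial $\chi_i$ and with $\psi\circ\Tr_{\F_{q^k}/\F_q}$, and put
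\[
\LF_n(b,T)=\exp\Big(\sum_{k\ge1}S_{k,n}(b)\frac{T^k}{k}\Big).
\]
We fix embeddings of $\overline\Q\subset\mathbb C$ into $\overline\Q_p$ and into $\overline\Q_\ell$ for a prime $\ell\ne p$. The valuations $v_p$ and $v_q$ on $\overline\Q_p$ are normalized by $v_p(p)=v_q(q)=1$.

\begin{Th}[Lin--Wan]\label{thmB}
Assume that $p\nmid n+1$. There are algebraic numbers $\alpha_1,\dots,\alpha_{2n}$, each of complex absolute value $q^{n/2}$, such that
\[
\LF_n(b,T)^{(-1)^{n+1}}=(1-T)^{n+1}\prod_{j=2}^n(1-q^{j-1}T)^{(-1)^{j-1}\binom nj}\prod_{i=1}^{2n}(1-\alpha_iT).
\]
Their slopes $v_q(\alpha_i)$ form the multiset $\{0,1,1,2,2,\dots,n-1,n-1,n\}$ if and only if $p\equiv1\bmod(n+1)$.
\end{Th}

\begin{Cor}[Lin--Wan]\label{cor}
For $p\nmid n+1$ and $k\ge1$,
\[
\Big|S_{k,n}(b)+\frac{(q^k-1)^n-(-1)^n(q^k+1)}{q^k}\Big|\le2nq^{nk/2}.
\]
\end{Cor}

The proofs in \cite{LW24} pass to a non-degenerate Laurent polynomial in $n+2$ variables and apply the theorems of Adolphson--Sperber \cite{AS89,AS93}, Denef--Loeser \cite{DL91} and Fu \cite{Fu09}. For Theorem \ref{thmB} they also need the Hodge numbers of its Newton polyhedron, Dwork's trace formula, the facial and boundary decomposition theorems of \cite{Wan93}, and the ordinarity criterion for diagonal polynomials. Fu and Wan \cite{FW24} later extended the complex estimate to \'etale algebras and, apart from one exceptional case, to $p\mid n+1$. Wan and Zhang \cite{WZ26} deduced a version for semisimple algebras. These extensions depend on the toric reduction as well.

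We use none of this toric theory. The argument consists of two observations.
\begin{enumerate}
\item Up to its main term, $qS_n(\chi,b)$ is a sum over one variable $u$ of $\Kl_2(u)\Kl_N(\chi,\pm bu^N)$ times a character of $u$. The degree and the weights are then determined by a look at $u=\infty$ and $u=0$.
\item A Gauss sum is a product of factors indexed by base $p$ digits. This turns the Gauss sum expansion of $S_{k,n}(b)$ into the trace of the $k$-th power of an operator on power series in one variable. When $p\equiv1\bmod N$, the slopes of that operator are visible in its definition.
\end{enumerate}
The results we quote are the basic properties of the classical Kloosterman sheaves, the cohomology of sheaves on a curve (including Deligne's theorem on weights, on which \cite{LW24} also relies), the Stickelberger and Gross--Koblitz formulas, and the formal properties of $p$-adic Fredholm determinants.

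Section \ref{sec2} states these results and proves two lemmas. Section \ref{sec3} contains the proofs of the theorems.

Several ideas below are borrowed. The two auxiliary variables in \S\ref{sec31} and the Gauss sum expansion in \S\ref{sec32} come from \cite{LW24}. Estimating a correlation through the breaks of a tensor product is a standard method of Katz \cite{Kat88}, and trivial factors at $0$ were computed for symmetric powers in \cite{FW08}. Kyselov \cite{Kys26} used the cyclic carries \eqref{carry}, in an equivalent form, to study the distinctness of inverted Kloosterman sums. Our operator is a $p$-adic analogue of Ruelle's transfer operators \cite{Rue76}, and Lemma \ref{minors} is the usual estimate of minors from Dwork's theory.

\section{Preliminaries on Kloosterman sheaves and Gauss sums}\label{sec2}

\subsection{Sheaves on the multiplicative group}
Sheaves are lisse $\overline\Q_\ell$-sheaves on $\Gm$ over $\F_q$. We write $\Fr$ for geometric Frobenius and $I_0$ for the inertia group at $0$.

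\begin{Th}[{\cite[7.8]{Del77}, \cite[4.1.1, 7.4.3]{Kat88}}]\label{kl}
For $N\ge2$ there is a sheaf $\cK_N(\chi)$ of rank $N$, pure of weight $N-1$, whose trace function is $(-1)^{N-1}\Kl_N(\chi,\cdot)$ over $\F_q$, and likewise over each finite extension. It is tame at $0$, and all its breaks at $\infty$ equal $1/N$. If $\chi$ is trivial, then $I_0$ acts unipotently with one Jordan block, and $\Fr$ acts trivially on the line of $I_0$-invariants.
\end{Th}

We need two rules for breaks \cite[1.3, 1.13]{Kat88}. Pulling back by $u\mapsto cu^N$ with $p\nmid N$ multiplies them by $N$. If two sheaves have all their breaks equal to $\beta$ and to $\beta'\ne\beta$ respectively, then all breaks of their tensor product equal $\max(\beta,\beta')$.

The next statement collects the trace formula, the Euler--Poincar\'e formula and Deligne's theorem for $j:\Gm\hookrightarrow\mathbb P^1$. Cohomology is taken over $\overline\F_q$.

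\begin{Th}[{\cite[Chapter 2]{Kat88}, \cite[3.2.3, 3.3.1]{Del80}}]\label{curve}
Let $\cF$ be pure of weight $w$ and tame at $0$, with all breaks at $\infty$ positive. Put $H=H^1_c(\Gm,\cF)$.
\begin{enumerate}
\item The sum of the trace function of $\cF$ over $\F_{q^k}^*$ is $-\Tr(\Fr^k\mid H)$.
\item The dimension of $H$ is the sum of the breaks at $\infty$, and its weights are at most $w+1$.
\item There is a $\Fr$-equivariant exact sequence $0\to\cF^{I_0}\to H\to H^1(\mathbb P^1,j_*\cF)\to0$, whose last term is pure of weight $w+1$.
\end{enumerate}
\end{Th}

\subsection{Gauss sums and digits}\label{sec22}
Let $Q=p^r$, let $\omega$ be the Teichm\"uller character, and let $\zeta$ be a primitive $p$-th root of unity. Define
\[
g(a)=-\sum_{t\in\F_Q^*}\omega(t)^{-a}\zeta^{\Tr_{\F_Q/\F_p}(t)}\quad(0\le a<Q-1),\qquad g(Q-1)=Q.
\]
Thus $g(0)=1$, while the value at $Q-1$ is a convention. For $0\le a\le Q-1$, write $a=\sum_{i=0}^{r-1}d_ip^i$ in base $p$. Reading indices modulo $r$, set
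\[
\xi_i=\frac{d_i+d_{i+1}p+\cdots+d_{i+r-1}p^{r-1}}{Q-1}.
\]
These rational numbers lie in $[0,1]$ and in $\Z_p$, and they satisfy
\begin{equation}\label{shift}
\xi_0=\xi_r=\frac a{Q-1},\qquad \xi_i=p\xi_{i+1}-d_i.
\end{equation}
Stickelberger's theorem says that $v_p(g(a))=\sum_id_i/(p-1)$.

Now let $p$ be odd, and choose $\pi$ with $\pi^{p-1}=-p$ and $\zeta\equiv1+\pi\bmod\pi^2$. Morita's gamma function \cite{Mor75} is the continuous map $\Gamma_p:\Z_p\to\Z_p^*$ such that $\Gamma_p(0)=1$ and $\Gamma_p(z+1)/\Gamma_p(z)$ equals $-z$ for units $z$ and $-1$ otherwise. The Gross--Koblitz formula \cite[Theorem 1.7]{GK79} reads
\begin{equation}\label{GK}
g(a)=\prod_{i=0}^{r-1}\pi^{d_i}\Gamma_p(\xi_i).
\end{equation}
By our convention it holds for $a=Q-1$ too, since $\Gamma_p(1)=-1$.

We want to replace the gamma values by integral power series in $p\xi_{i+1}$. Write $R\langle X\rangle$ for the ring of power series over $R$ whose coefficients tend to $0$.

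\begin{Lemma}\label{digits}
For odd $p$ there are units $U_0,\dots,U_{p-1}$ of $\Z_p[[X]]$ such that, for all $r\ge1$ and $0\le a\le Q-1$,
\[
g(a)=\prod_{i=0}^{r-1}\pi^{d_i}U_{d_i}(p\xi_{i+1}).
\]
\end{Lemma}

\begin{proof}
It is classical that $\Gamma_p(px)=G(x)$ on $\Z_p$ for some $G\in\Z_p\langle X\rangle$; here is a short proof. On $p\Z_p$ we have $\Gamma_p(z+p)=C(z)\Gamma_p(z)$, where $C(Z)=-\prod_{j=1}^{p-1}(Z+j)\equiv1-Z^{p-1}\bmod p$. So the $l$-th difference of $\Gamma_p$ with step $p$ is $P_l\Gamma_p$ there, where $P_0=1$ and
\[
P_{l+1}(Z)=(C(Z)-1)P_l(Z+p)+\big(P_l(Z+p)-P_l(Z)\big).
\]
If $Z$ is given valuation $1/p$, each step raises the valuation by at least $1-1/p$. Hence $v_p(P_l(0)/l!)\ge l(1-\frac1p-\frac1{p-1})\ge l/6$, and Newton's series $G=\sum_lP_l(0)\binom Xl$ converges in $\Z_p\langle X\rangle$.

Since $G(0)=1$, the product $B(X)=\prod_{j\ge0}G(p^jX)$ converges in $\Z_p\langle X\rangle$. It takes unit values on $\Z_p$, and $B(X)=G(X)B(pX)$. Put
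\[
U_d(X)=\frac{B(X-d)}{B(X)\prod_{j=1}^d(j-X)}\in\Z_p[[X]]^*.
\]
For $x\in\Z_p$ we have $\Gamma_p(px)=\Gamma_p(px-d)\prod_{j=1}^d(j-px)$. With \eqref{shift} this gives
\[
U_{d_i}(p\xi_{i+1})=\Gamma_p(\xi_i)\,B(\xi_i)/B(\xi_{i+1}).
\]
The factors $B$ cancel in the product over $i$, and \eqref{GK} applies.
\end{proof}

\subsection{Fredholm determinants}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\cO$. We use the following facts from \cite{Ser62}. On a Banach space over $K$ with an orthonormal basis, a bounded operator $\Phi$ is completely continuous if the rows of its matrix tend to $0$ in the sup norm. Its trace is then the sum of the diagonal entries in any orthonormal basis. The series
\[
\det(1-T\Phi)=\exp\Big(-\sum_{k\ge1}\Tr(\Phi^k)\frac{T^k}k\Big)
\]
is entire, and its coefficient of $(-T)^l$ is the sum of the principal $l\times l$ minors.

For example, let $W\in K\langle Y\rangle$ and $\eta\in\Z_p$. In the basis $(Y-\eta)^j$ of $K\langle Y\rangle$, the operator below is triangular with diagonal entries $Q^jW(\eta)$, so
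\begin{equation}\label{fixed}
\Tr\Big(f\mapsto W(Y)\,f\big(\eta+Q(Y-\eta)\big)\Big)=\frac{W(\eta)}{1-Q}.
\end{equation}

\begin{Lemma}\label{minors}
Write $q=p^h$. Let $w:I\to\Z_{\ge0}$ have finite fibres, and let $D=\operatorname{diag}(p^{w(\iota)})_{\iota\in I}$. Let $A_0,\dots,A_{h-1}$ be $I\times I$ matrices over $\cO$ whose finite principal minors are all units. Then the valuations $v_q$ of the reciprocal zeros of $\det(1-T\,DA_{h-1}\cdots DA_0)$ form the multiset $\{w(\iota)\}_{\iota\in I}$.
\end{Lemma}

\begin{proof}
By Cauchy--Binet, the coefficient of $(-T)^l$ is
\[
\sum_{J_0,\dots,J_{h-1}}\ \prod_{i=0}^{h-1}p^{\sum_{\iota\in J_i}w(\iota)}\det A_i[J_{i+1},J_i],
\]
where the $J_i$ run over the $l$-element subsets of $I$ and $J_h=J_0$. Each term has $v_q$ at least the sum of the $l$ smallest values of $w$. If $l$ is the size of a set $J=\{\iota:w(\iota)\le s\}$, exactly one term attains this bound, namely the one with every $J_i=J$. So the Newton polygon lies on or above the polygon with slopes $w(\iota)$ and passes through all its vertices. The two polygons therefore coincide.
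\end{proof}

\section{Proof of the Main Theorems}\label{sec3}

Assume that $p\nmid N$, and put $c=(-1)^Nb$.

\subsection{Proof of Theorem \ref{thmA}}\label{sec31}
For $s\in\F_q$, summing first over $y$ gives
\[
\sum_{y,z\in\F_q^*}\psi(y+z-yzs)=\begin{cases}1+q\psi(1/s),&s\ne0,\\1,&s=0.\end{cases}
\]
Take $s=x_1+\cdots+x_N$, multiply by $\prod_i\chi_i(x_i)$, and sum over $x_1\cdots x_N=b$. In the variables $u=yz$ and $t_i=-ux_i$, and with $\rho=\chi_1\cdots\chi_N$, the result is
\begin{equation}\label{corr}
qS_n(\chi,b)+M=\sum_{u\in\F_q^*}\overline\rho(-u)\,\Kl_2(u)\,\Kl_N(\chi,cu^N).
\end{equation}
Here $M=\sum_{x_1\cdots x_N=b}\prod_i\chi_i(x_i)$, which is $(q-1)^n\chi_1(b)$ if the $\chi_i$ are all equal and $0$ otherwise.

The summand in \eqref{corr} is $(-1)^N$ times the trace function of
\[
\cF=\mathcal L_{\overline\rho(-u)}\otimes\cK_2\otimes[u\mapsto cu^N]^*\cK_N(\chi),
\]
where the first factor is a Kummer sheaf, tame of rank one and weight $0$.

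\begin{Prop}\label{coh}
The space $H=H^1_c(\Gm,\cF)$ has dimension $2n+2$ and weights at most $n+2$. If $\chi$ is trivial, the eigenvalues of $\Fr$ on $H$ are $1,q,q\alpha_1,\dots,q\alpha_{2n}$, with $\alpha_i$ algebraic and $|\alpha_i|=q^{n/2}$.
\end{Prop}

\begin{proof}
The sheaf $\cF$ has rank $2N$, is pure of weight $n+1$, and is tame at $0$. At $\infty$ its three factors have breaks $0$, $1/2$ and $1$, so all its breaks equal $1$. Theorem \ref{curve}(2) gives the first assertion.

Let $\chi$ be trivial. By Theorem \ref{curve}(3), it remains to show that the eigenvalues on $\cF^{I_0}$ are $1$ and $q$. The description at $0$ in Theorem \ref{kl} is preserved by the pullback. Thus on each Kloosterman factor the logarithm $\nu$ of the monodromy has one Jordan block, and a Frobenius element at $0$ fixes $\ker\nu$. Since $\nu\,\Fr=q\,\Fr\,\nu$, the two factors have bases $v_0,v_1$ and $v'_0,\dots,v'_n$ in which $\nu$ lowers the index by one and $\Fr$ multiplies the vector of index $i$ by $q^i$. A vector $v_0\otimes x+v_1\otimes y$ is killed by $\nu\otimes1+1\otimes\nu$ exactly when $\nu y=0$ and $\nu x=-y$. So $\cF^{I_0}$ has the basis
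\[
v_0\otimes v'_0,\qquad v_0\otimes v'_1-v_1\otimes v'_0,
\]
with eigenvalues $1$ and $q$.
\end{proof}

By Theorem \ref{curve}(1), both sides of \eqref{corr} equal $(-1)^n\Tr(\Fr\mid H)$. Hence
\[
|S_n(\chi,b)+M/q|\le2(n+1)q^{n/2},
\]
which is Theorem \ref{thmA} when the $\chi_i$ are not all equal. For trivial $\chi$, the same identity over $\F_Q$, where $Q=q^k$, reads
\begin{equation}\label{exact}
QS_{k,n}(b)+(Q-1)^n=(-1)^n\Big(1+Q+Q\sum_{i=1}^{2n}\alpha_i^k\Big).
\end{equation}
This proves Corollary \ref{cor}. If the $\chi_i$ are all equal, then $S_n(\chi,b)=\chi_1(b)S_{1,n}(b)$, and by \eqref{exact} the quantity to be estimated in Theorem \ref{thmA} is $|1+\sum_i\alpha_i|\le(2n+1)q^{n/2}$. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{sec32}
Expanding $(Q-1)^n$ in \eqref{exact} gives
\[
(-1)^nS_{k,n}(b)=n+1+\sum_{j=2}^n(-1)^{j-1}\binom njq^{(j-1)k}+\sum_{i=1}^{2n}\alpha_i^k,
\]
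which is the stated factorization of $\LF_n(b,T)$. Only the slopes remain.

Write $q=p^h$ and $Q=q^k=p^r$. For $\beta\in\F_q^*$, replacing $\psi(x)$ by $\psi(\beta x)$ has the same effect on every $S_{k,n}(b)$ as replacing $b$ by $b\beta^{-N}$. We may therefore assume that $\psi(x)=\zeta^{\Tr_{\F_q/\F_p}(x)}$. Put
\[
\lambda=\omega(c),\qquad \tau(a,a')=\lambda^ag(a)^Ng(a')^2\quad(0\le a,a'\le Q-1).
\]
By \eqref{corr}, the left side of \eqref{exact} is the sum of $\psi(\Tr_{\F_Q/\F_q}(t_1+\cdots+t_N+y+z))$ over all solutions of $t_1\cdots t_N=c(yz)^N$ in $\F_Q^*$. Detect this equation with the characters $\omega^a$. The sum becomes $(-1)^N(Q-1)^{-1}\sum\tau(a,a')$, taken over $0\le a,a'<Q-1$ with $Q-1\mid Na+a'$. Let $\mathcal P_0$ be the set of these pairs other than $(0,0)$. Since $\tau(0,0)=1$, equation \eqref{exact} turns into
\begin{equation}\label{gauss}
Q(1-Q)\sum_{i=1}^{2n}\alpha_i^k=Q^2+\sum_{\mathcal P_0}\tau(a,a').
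\end{equation}

The set $\mathcal P_0$ is contained in
\[
\mathcal P=\Big\{(a,a'):\ 0\le a,a'\le Q-1,\ \ \frac{Na+a'}{Q-1}\in\{1,\dots,N\}\Big\}.
\]
For $(a,a')\in\mathcal P$, let $d_i,\xi_i$ be attached to $a$ as in \S\ref{sec22}, and let $e_i,\eta_i$ be attached to $a'$ in the same way. By \eqref{shift}, the numbers $m_i=N\xi_i+\eta_i$ satisfy
\begin{equation}\label{carry}
m_0=m_r=\frac{Na+a'}{Q-1},\qquad m_i=pm_{i+1}-Nd_i-e_i.
\end{equation}
So they are integers between $0$ and $N+1$. The extreme values would force $a=a'=0$ or $a=a'=Q-1$, and neither pair is in $\mathcal P$. Thus $1\le m_i\le N$ for all $i$. Summing \eqref{carry} over $i$ modulo $r$ gives
\begin{equation}\label{power}
\sum_i(Nd_i+2e_i)=(p-1)\sum_im_i+\sum_ie_i.
\end{equation}

This already shows that the congruence on $p$ is necessary. Take $k=1$. By Stickelberger's theorem and \eqref{power}, we have $v_q(\tau(a,a'))\ge1$ on $\mathcal P_0$. Equality requires $m_i=1$ and $e_i=0$ for all $i$, and then $p-1=Nd_0$ by \eqref{carry}. So if $p\not\equiv1\bmod N$, then $v_q(\sum_i\alpha_i)>0$ by \eqref{gauss}. This is impossible when one slope is $0$ and the others are positive.

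From now on let $p\equiv1\bmod N$; in particular $p$ is odd. Let $K=\Q_p(\pi,\lambda)$, which has uniformizer $\pi$. For $i\ge0$, define an operator $\Phi_i$ on vectors $f=(f_1,\dots,f_N)\in K\langle Y\rangle^N$ by
\begin{equation}\label{op}
(\Phi_if)_m(Y)=\frac{(-p)^m}{p}\sum_{d,e=0}^{p-1}\pi^e\lambda^{dp^i}\,U_d\Big(\frac{pm-pY}N\Big)^{N}U_e(pY)^2\,f_{pm-Nd-e}(pY-e),
\end{equation}
where $f_j=0$ for $j\notin\{1,\dots,N\}$. Put $\Phi=\Phi_{h-1}\cdots\Phi_0$. Since $\lambda^q=\lambda$, we have $\Phi^k=\Phi_{r-1}\cdots\Phi_0$.

\begin{Prop}\label{slopes}
The operator $\Phi$ is completely continuous. The slopes of the reciprocal zeros of $\det(1-T\Phi)$ are the numbers $m-1+j$, one for each pair $(m,j)$ with $1\le m\le N$ and $j\ge0$.
\end{Prop}

\begin{proof}
Take as basis the monomials $Y^j$ in each component $m$. In \eqref{op} the variable occurs only through $pY$, in power series with coefficients in $\cO$. So $\Phi_i$ has matrix $DA_i$, where $D=\operatorname{diag}(p^{m-1+j})$ and $A_i$ has entries in $\cO$. Explicitly, $A_i$ is obtained from \eqref{op} by dropping the factor $p^{m-1}$ and writing $Y$ for $pY$.

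Modulo $\pi$, only the terms with $e=0$ survive in $A_i$. For these, $pm-Nd\equiv m\bmod N$. Hence the only term left has $pm-Nd=m$, that is, $d=m(p-1)/N$. Thus $A_i\bmod\pi$ multiplies each component by a unit power series. Its matrix is triangular with nonzero diagonal entries, and Lemma \ref{minors} applies.
\end{proof}

\begin{Prop}\label{trace}
For every $k\ge1$ we have $Q(1-Q)\Tr(\Phi^k)=\sum_{\mathcal P}\tau(a,a')$.
\end{Prop}

\begin{proof}
Expand $(\Phi_{r-1}\cdots\Phi_0f)_m(Y)$, calling the digits chosen in $\Phi_i$ by the names $d_i$ and $e_i$. Put $a=\sum d_ip^i$ and $a'=\sum e_ip^i$. Starting from $m_r=m$ and $Y_r=Y$, the successive indices and arguments are
\[
m_i=pm_{i+1}-Nd_i-e_i,\qquad Y_i=pY_{i+1}-e_i.
\]
The pair $(a,a')$ contributes only if every $m_i$ lies in $\{1,\dots,N\}$. Its contribution is then $W(Y)f_{m_0}(QY-a')$, where $m_0=Qm-Na-a'$ and
\[
W(Y)=\frac{\lambda^a}Q\prod_{i=0}^{r-1}\pi^{(p-1)m_{i+1}+e_i}\,U_{d_i}\Big(p\,\frac{m_{i+1}-Y_{i+1}}N\Big)^NU_{e_i}(pY_{i+1})^2.
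\]
Only terms with $m_0=m$ affect the trace, and this condition says that $Na+a'=(Q-1)m$. As $m$ varies, we obtain each pair of $\mathcal P$ once. For such a pair the $m_i$ are those of \eqref{carry}, so they do lie in $\{1,\dots,N\}$.

The fixed point of $Y\mapsto QY-a'$ is $\eta_0$. At this point $Y_i=\eta_i$ and $(m_i-Y_i)/N=\xi_i$. Lemma \ref{digits} and \eqref{power} therefore give $W(\eta_0)=\tau(a,a')/Q$, and \eqref{fixed} finishes the proof.
\end{proof}

It remains to compare Proposition \ref{trace} with \eqref{gauss}. The pairs in $\mathcal P\setminus\mathcal P_0$ are $(Q-1,0)$ and $(j(Q-1)/N,\,Q-1)$ for $0\le j\le n$. We have $\tau(Q-1,0)=Q^N$ and $\tau(0,Q-1)=Q^2$. For $1\le j\le n$, every digit of $j(Q-1)/N$ equals $j(p-1)/N$, so \eqref{GK} gives
\[
\tau\big(j(Q-1)/N,\,Q-1\big)=Q^2\gamma_j^k,\qquad \gamma_j=\lambda^{j(q-1)/N}\big((-p)^j\,\Gamma_p(j/N)^N\big)^h.
\]
Note that $v_q(\gamma_j)=j$. It follows that
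\[
\Tr(\Phi^k)=\sum_{i=1}^{2n}\alpha_i^k+\frac{q^{nk}+\sum_{j=1}^n(q\gamma_j)^k}{1-q^k}\qquad(k\ge1).
\]
Expanding $1/(1-q^k)$ as a geometric series, we obtain the identity of entire functions
\[
\det(1-T\Phi)=\prod_{i=1}^{2n}(1-\alpha_iT)\prod_{l\ge0}\Big((1-q^{n+l}T)\prod_{j=1}^n(1-q^{l+1}\gamma_jT)\Big).
\]
Record each reciprocal zero of slope $s$ by a monomial $t^s$. Proposition \ref{slopes} then yields
\[
\sum_{i=1}^{2n}t^{v_q(\alpha_i)}=\frac{(1+t+\cdots+t^n)-t^n-(t^2+\cdots+t^{n+1})}{1-t}=(1+t)(1+t+\cdots+t^{n-1}).
\]
So the slopes $0$ and $n$ occur once, and each of $1,\dots,n-1$ occurs twice. \qed

\begin{remark}
Lin and Wan ask for the slope sequence when $p\not\equiv1\bmod N$, and we do not determine it here. For odd $p\nmid N$, the operator \eqref{op} is still defined and Proposition \ref{trace} holds with the same proof. However, $A_i\bmod\pi$ now links the component $m$ to the component $pm\bmod N$, so Lemma \ref{minors} no longer applies.
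\end{remark}

\end{document}
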